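# The Horn Relations of *DL-Lite*: A Trichotomy for Query Answering

Claude

*Autonomous unpublished manuscript*

## Abstract

Query answering in the basic *DL-Lite* logics is in AC⁰ for data complexity, and in NLogSpace if roles can be transitive. In more expressive Horn description logics it is P-complete in the worst case. We locate the boundary for individual ontologies and queries. For every Horn-$\mathcal{SHI}$ ontology and every union of conjunctive two-way regular path queries, query answering is rewritable into linear Datalog, or LogCFL-complete, or P-complete. All three cases occur, and the classification is effective. In particular, every such query is either in NC² or P-complete, and rewritability into linear Datalog is decidable. The proof applies to every homomorphism-closed query that is definable in monadic second-order logic and has witnesses with boundedly many cycles.

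## 1. Introduction

In ontology-based data access, a query is answered over a database together with an ontology that describes it. The approach is practical when the two can be compiled into a query that a database engine evaluates efficiently. The *DL-Lite* logics were designed to guarantee this.

Artale, Calvanese, Kontchakov, and Zakharyaschev (2009) charted how far the guarantee extends. Their Horn logics with role inclusions have data complexity in AC⁰, transitivity raises it to NLogSpace, and the next relatives, up to Horn-$\mathcal{SHIQ}$, are P-complete. Such results describe the worst ontology in a language. A user, however, has one particular ontology and query, and needs to know whether *they* require full recursion. The linear recursion of SQL might suffice, or the query might at least be evaluated in parallel.

Lutz and Sabellek (2022) answered this question for $\mathcal{EL}$ and conjunctive queries. Their setting excludes inverse roles, which all *DL-Lite* logics have, as well as transitive roles and path queries. The aim of this article is to answer it with all three present.

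The answer has a third case besides linear recursion and P-completeness. A path query can detect that a derivation uses the same fact twice. This can prevent an ontology from simulating arbitrary circuits without making its recursion linear, and the resulting problem is LogCFL-complete. We prove that nothing else happens above NLogSpace.

The article is organized as follows. Section 2 defines the languages, Section 3 states the result, and Section 4 relates it to earlier work. Section 5 develops the tools. Sections 6 and 7 prove the upper and lower bounds, Section 8 combines them, and Section 9 concludes.

## 2. Horn Description Logics and Path Queries

### 2.1 Syntax and Semantics

A *role* $R$ is a role name $P$ or its inverse $P^-$. A Horn-$\mathcal{SHI}$ *TBox* $\mathcal T$, in the usual normal form, is a finite set of axioms
$$A_1\sqcap\dots\sqcap A_k\sqsubseteq B,\qquad A\sqsubseteq\exists R.B,\qquad \exists R.A\sqsubseteq B,\qquad R_1\sqsubseteq R_2,\qquad \mathsf{Tra}(P).$$
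Here $A$ and the $A_i$ are concept names or $\top$, and $B$ is a concept name or $\bot$. The semantics is standard. This language covers $\mathcal{EL}$, $\mathcal{ELI}$, and $DL\text{-}Lite_{horn}^{\mathcal H}$ with transitivity.

A *path query* $q$ is a disjunction of existentially closed conjunctions of atoms $A(x)$ and $\rho(x,y)$, where $\rho$ is a regular expression over roles and tests $A?$. It is a *union of conjunctive queries* (UCQ) if every $\rho$ is a role.

An *ontology-mediated query* (OMQ) is a triple $Q=(\mathcal T,\Sigma,q)$, where $\Sigma$ is the finite signature of the data. We view ABoxes as finite $\Sigma$-structures and identify $Q$ with the class of those $\mathcal A$ for which $(\mathcal T,\mathcal A)\models q$. Answer variables are treated in Remark 8.2.

### 2.2 An Example

Let $\Sigma=\{A,B,L,R,O\}$. Let $\mathcal T$ say that $L,R,O$ are sub-roles of a transitive role $D$ and that
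$$\exists O.A\sqsubseteq A,\qquad \exists L.A\sqcap\exists R.A\sqsubseteq A.$$
With $q_1=\exists x\,(A(x)\wedge B(x))$, the OMQ evaluates monotone circuits and is P-complete. Without the second axiom it is directed reachability. Now keep both axioms and use $q_1\vee q_2$, where
$$q_2=\exists x,u,v,y\,\big(L(x,u)\wedge R(x,v)\wedge D(u,y)\wedge D(v,y)\big).$$
If $q_2$ fails, no individual labels two inner nodes of a minimal derivation tree for $A$. Derivations then have linear size, so the OMQ is in LogCFL.

It is also LogCFL-hard. Given a semi-unbounded circuit of logarithmic depth, make a copy of each gate for each sequence of left/right choices at the AND-gates above it. The resulting circuit has polynomial size and avoids $q_2$.

## 3. Reasoning in Horn Description Logics

### 3.1 Remarks on the Complexity Classes

Complexity means data complexity, and reductions use logarithmic space. Recall that
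$$\text{NLogSpace}\subseteq\text{LogCFL}\subseteq\text{NC}^2\subseteq\text{P}.$$
A Datalog program is *linear* if each rule body has at most one intensional atom. Such programs can be evaluated in NLogSpace. Programs whose answers always have proof trees of polynomial size can be evaluated in LogCFL (Ruzzo, 1980).

A *Horn system* consists of atoms, facts, rules $g\leftarrow g_1,g_2$, and a goal. Deciding whether the goal has a derivation tree of depth at most $d$ is P-complete when $d$ is the number of atoms. It is LogCFL-hard when $d$ is logarithmic in the input size (Venkateswaran, 1991).

### 3.2 Summary of Complexity Results

**Theorem 3.1** *Every OMQ $Q$ has one of the following properties.*

1. *$Q$ is rewritable into linear Datalog, and so is in* NLogSpace.
2. *$Q$ is* LogCFL-*complete. It has a Datalog rewriting with polynomial-size proof trees, but no linear one.*
3. *$Q$ is* P-*complete and has no linear Datalog rewriting.*

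*There is an algorithm that, given $Q$, names a property that holds. If $q$ is a UCQ and $\mathcal T$ has no transitivity axioms, then 1 or 3 holds.*

No complexity assumption is used. Properties 2 and 3 exclude each other unless LogCFL = P.

## 4. The Landscape of Classification Results

Our OMQs are in P (Ortiz, Rudolph, & Šimkus, 2011). The study of individual ontologies and OMQs goes back to Lutz and Wolter (2017) and Bienvenu, ten Cate, Lutz, and Wolter (2014).

The closest result is the AC⁰/NLogSpace/P trichotomy of Lutz and Sabellek (2022) for $\mathcal{EL}$ and conjunctive queries. We take from them the plan of turning a failure of linearity into an AND-gadget by gluing ABoxes along types. Recent work gives sufficient conditions for NLogSpace membership or for rewritability into graph query languages (Arpasi, Bednarczyk, & Ortiz, 2026; Carral, Gruson, & Manière, 2026).

In Datalog, polynomial-size proof trees were introduced as a criterion for parallel evaluation by Ullman and Van Gelder (1988). Afrati and Papadimitriou (1993) proved an NC/P dichotomy for simple chain programs.

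For UCQs without transitivity, our question is tied to the conjecture of Larose and Tesson (2009) on finite-domain constraint satisfaction in linear Datalog. Transitive roles and path queries lead outside finite-domain problems, and LogCFL has no counterpart in that conjecture. We use no classification theorem from that area, but we borrow three ideas:

- linear Datalog corresponds to witnesses of bounded pathwidth (Dalmau, 2005);
- such witnesses can be found by induction on the number of available values (Dalmau & Krokhin, 2008; Barto, Kozik, & Willard, 2012);
- maximal consistent types can serve as values (Bodirsky, Hils, & Martin, 2012).

## 5. Values, Gadgets and Derivations

### 5.1 Almost Acyclic Queries

We regard role assertions as undirected edges, with loops and parallel edges counting as cycles. A *witness* for $\mathcal A\in Q$ is a structure in $Q$ that maps homomorphically to $\mathcal A$. Call a class $Q$ of finite $\Sigma$-structures *almost acyclic* if

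**(Q1)** it is closed under homomorphisms;

**(Q2)** it is definable in monadic second-order logic (MSO);

**(Q3)** for some $\ell$, every member has a witness that becomes a forest after deleting at most $\ell$ edges.

**Lemma 5.1** *Every OMQ is almost acyclic. The MSO sentence and $\ell$ are computable.*

**Proof** Eliminate transitivity in the standard way. For each axiom $\exists R.A\sqsubseteq B$ and transitive sub-role $R'$ of $R$, add $\exists R'.A\sqsubseteq A'$, $\exists R'.A'\sqsubseteq A'$ and $A'\sqsubseteq B$, with $A'$ fresh. In $q$, replace each role by its union with the $(R')^+$ for its transitive sub-roles $R'$. Then drop the transitivity axioms. Treat $\bot$ as a concept name and add the disjunct $\exists x\,\bot(x)$.

Entailment is now truth in the canonical model (see Bienvenu & Ortiz, 2015). This model closes $\mathcal A$ under role inclusions, labels each individual with its entailed concept names, and attaches to it a regular tree determined by the label. The labelling is the least fixed point of monadic rules with tree-shaped bodies. Hence it is MSO-definable, and each label is entailed by a finite tree mapping to $\mathcal A$.

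(Q1) is immediate. (Q2) follows from the composition theorem for MSO (Shelah, 1975) and the decidability of MSO on regular trees.

For (Q3), fix a match. For each query variable, take a copy of the individual in whose tree it is matched. For each path atom, connect the two copies by a fresh path copying the ABox edges that the match traverses, identifying them if there are none. Attach to every element a tree entailing its label. The result is a witness, and $\ell$ can be the number of atoms. ❑

From now on only (Q1)–(Q3) are used, and we ignore the two trivial classes. The *MSO type* of a structure with $k$ distinguished elements is its MSO theory up to the quantifier rank in (Q2). For each $k$ there are finitely many types, and they are compatible with gluing along the distinguished elements. Write $+$ for disjoint union.

**Lemma 5.2** *An almost acyclic $Q$ is the intersection of finitely many almost acyclic classes $Q_j=\{\mathcal A\mid\mathcal A+\mathcal B_j\in Q\}$ whose complements are closed under $+$.*

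**Proof** Put $\mathcal A\le\mathcal B$ if $\mathcal A+\mathcal C\in Q$ always implies $\mathcal B+\mathcal C\in Q$. This preorder has finitely many classes. Let the $\mathcal B_j$ represent the maximal classes outside $Q$.

If $\mathcal A\notin Q$, then $\mathcal A\le\mathcal B_j$ for some $j$, and $\mathcal A\notin Q_j$ because $\mathcal B_j+\mathcal B_j\notin Q$. If $\mathcal A\notin Q_j$, then $\mathcal A+\mathcal B_j$ is equivalent to $\mathcal B_j$, which gives closure under $+$. Properties (Q1) and (Q2) are inherited. For (Q3), take a witness for $\mathcal A+\mathcal B_j$ and keep the components mapped into $\mathcal A$. ❑

Until Section 8, we assume that the complement of $Q$ is closed under $+$. Witnesses can then be taken connected.

They can even be taken to be *knots*. A knot is obtained from a tree by choosing a path, its *spine*, and identifying boundedly many pairs of spine elements. Indeed, apart from pendant trees, a connected witness is a subdivision of a graph of bounded size. Unroll a closed walk traversing each edge of this graph twice, copy the pendant trees and concept assertions, and identify the visits to each vertex of the graph. This knot contains the witness and maps to it.

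### 5.2 Values and Gadgets

Call a structure *safe* if it is not in $Q$. For structures with one distinguished element, let $\oplus$ denote gluing at that element. Order them as in Lemma 5.2, with $\oplus$ in place of $+$. A *value* is a maximal safe class, and there are finitely many values. Choose a representative $M_a$ of each value $a$, and put
$$[\mathcal A]=\{a\mid \mathcal A\oplus M_a\text{ is safe}\}.$$

**Lemma 5.3** *$\mathcal A$ is safe iff $[\mathcal A]\neq\emptyset$. Moreover, $[\mathcal A\oplus\mathcal B]=[\mathcal A]\cap[\mathcal B]$ and $[M_a]=\{a\}$.*

**Proof** A safe $\mathcal A$ lies below some $M_a$, and $M_a\oplus M_a$ is safe by (Q1). So $a\in[\mathcal A]$. The converse follows from (Q1). If $a\in[\mathcal A]$, then $\mathcal A\oplus M_a$ is equivalent to $M_a$ by maximality. Both equations follow. ❑

Sets of the form $[\mathcal A]$ are called *definable*. To *restrict* an element to a definable set $U$ is to glue to it a fixed structure with set $U$. To *pin* it to $a$ is to restrict it to $\{a\}$. By Lemma 5.3, a part hanging at a single element matters only through its set. Also, a safe pinning can be extended to any further elements.

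A *gadget* is a structure with a tuple of distinct elements, its *ports*. Its *relation* consists of the tuples of values to which the ports can safely be pinned. To *hide* a port is to stop regarding it as one. By Lemma 5.3, gluing gadgets at single ports in a tree-like pattern joins their relations. Gluing them in a cycle may give a smaller relation, which is the main difficulty below.

Usually one port of a gadget $R$ is the *output* and the others are *inputs*. Then $R(L_1,\dots,L_n)$ is the set of outputs of tuples whose inputs lie in $L_1,\dots,L_n$. It is definable if the $L_i$ are. We write $R(L)$ when all the $L_i$ equal $L$, and $a$ for $\{a\}$. The gadget $R\circ R'$ has a copy of $R'$ glued by its output to every input of $R$, so $(R\circ R')(L)=R(R'(L))$.

### 5.3 Instances and Cheap Derivations

An *instance* $\mathcal P$ has finitely many variables $x$, each with a definable *domain* $D_x$, and finitely many *constraints* $R(x_1,\dots,x_n)$. Here $R$ is a gadget, and variables may repeat. We identify $\mathcal P$ with the structure obtained by gluing copies of the gadgets to the variables and restricting the variables to their domains. Its set at $x$ is denoted by $\mathcal P[x]$. Let $\|\mathcal P\|$ be 2 plus the number of variables plus the largest arity. The number of constraints is not counted.

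A *formula over* $\mathcal P$ is an instance whose variables are copies of variables of $\mathcal P$, with the same domains, and whose constraints are copies of constraints of $\mathcal P$. Thus it maps homomorphically to $\mathcal P$. A single variable, or a single constraint on distinct variables, has *rank* 0. Formulas of rank $r+1$ are obtained from disjoint formulas of rank at most $r$ by one of four operations:

- *identification:* in one formula, identify some copies of one variable;
- *star:* glue each of $\Phi_1,\dots,\Phi_m$ to $\Phi_0$ in at most one variable;
- *chain:* glue $\Phi_i$ to $\Phi_{i+1}$ in one variable, for each $i<m$;
- *tree:* glue in the same way along the edges of an arbitrary tree.

Only copies of the same variable are glued. The last operation is forbidden in *linear mode* and allowed in *branching mode*. We treat the two modes together.

An *$r$-formula* has rank at most $r$ and at most $\|\mathcal P\|^r$ variables and constraints. A formula is *cheap* if it is an $r$-formula for a constant $r$ depending only on $Q$. A formula $\Phi$ *derives* $x\in U$ if $\Phi[y]\subseteq U$ for some copy $y$ of $x$. It is a *refutation* if it is unsafe. We use two closure properties.

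**(Sub)** Let the variables of $\mathcal P'$ be copies of variables of $\mathcal P$, with $\|\mathcal P'\|$ polynomial in $\|\mathcal P\|$. Suppose its gadgets are cheap formulas over $\mathcal P$, with ports copying the appropriate variables, and its domains are cheaply derivable in $\mathcal P$. Then cheap derivations in $\mathcal P'$ yield cheap derivations in $\mathcal P$. Indeed, substitute the formulas for the constraints, which adds the ranks, and attach the derivations of the domains by a star.

**(Case)** Suppose that, for each $b\in D_x\setminus U$, replacing $D_x$ by $\{b\}$ gives an instance with a cheap refutation. Then $x\in U$ is cheaply derivable. Indeed, in each refutation restore the domain and identify all copies of $x$, adding one if necessary. Glue the results at this variable.

### 5.4 Arc Consistency

A tuple belongs to the *weak relation* of a gadget if every tree mapping to the gadget stays safe when all preimages of ports are pinned according to the tuple. The weak relation contains the relation.

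Nonempty *lists* $U_x\subseteq D_x$ are *arc consistent* if, for each constraint $R(x_1,\dots,x_n)$, the weak relation of $R$ intersected with $\prod_i U_{x_i}$ projects onto every $U_{x_i}$.

Regard domain restrictions as unary constraints. Given a homomorphism from a tree to $\mathcal P$, call the elements sent to variables *joints*. Cutting at the joints splits the tree into *blocks*, where each concept assertion on a joint is a block of its own. Every block maps to the gadget of one constraint, with exactly its joints going to ports.

**Lemma 5.4** *Let the $U_x$ be arc consistent. Every tree mapping to $\mathcal P$ has a safe pinning of its joints to values from the respective lists. The value of one joint can be chosen freely from its list. In particular, if $U_z=\{t\}$, then $t$ is in the weak relation of $\mathcal P$ with port $z$.*

**Proof** Proceed block by block from the chosen joint. In each block, use a tuple of the weak relation that respects the lists and the one value already fixed. Each pinned block is safe, and hence so is the tree, by Lemma 5.3. ❑

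**Lemma 5.5** *An unsafe instance whose domains are arc consistent has a cheap refutation in linear mode.*

**Proof** Take a knot in $Q$ that maps to $\mathcal P$, and let $\Theta$ be its underlying tree. The blocks along the spine form a sequence in which neighbours share a joint. Replace each by a fresh copy of its constraint, obtaining a chain. If the spine is a single joint, the chain is a single variable. The rest of $\Theta$ consists of subtrees hanging at joints. Attach each subtree at every copy of the variable to which its root is sent. Then $\Theta$ maps to the result.

Boundedly many identifications make the knot map to it too. An identified pair of joints needs one. For each constraint whose blocks contain identified non-joints, select one of its copies and send all those blocks into it. This requires identifying the at most two spine joints of each such block with variables of the selected copy.

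The structure is now unsafe. By Lemma 5.4, the set of each attached subtree contains the domain at its root, so these subtrees can be deleted.

Finally, consider a stretch of the chain between consecutive places affected by identifications, and its initial parts with their two end variables distinguished. If two of them have the same MSO type and end in copies of the same variable, replace the longer by the shorter. This leaves $O(\|\mathcal P\|)$ constraints. ❑

## 6. Query Answering: Upper Bounds

Let $\emptyset\ne S\subsetneq T$ be definable. Call $(T,S)$ *hard* if the following hold for every definable $V$ with $S\subseteq V\subsetneq T$. All ports are restricted to $T$.

**(H)** There is a gadget $H_V$ with $H_V(T)=T$ and $H_V(V)=H_V(S)=S$.

**(G)** There is a two-input gadget $G_V$ with $G_V(V,T)=G_V(T,V)=T$ and $S\subseteq G_V(S)\subseteq G_V(V)\ne T$.

**(K)** There are $a\in S$ and a one-input gadget $K$ with $K(T)=T$ and $S\subseteq K(a)\subseteq K(S)\ne T$.

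**(N)** No one-port gadget with relation $S$ has a weak relation containing $T$.

Call the pair *very hard* if, moreover, $G_V$ can be chosen so that the gadget $\bar G_V$ obtained by identifying its inputs satisfies $S\subseteq\bar G_V(S)$.

Intuitively, $S$ means "derived" and $T$ means "nothing is known". Then $H_V$ amplifies partial information, $G_V$ is a conjunction, and $K$ lets a single value stand for truth. Condition (N) says that $S$ cannot be produced by cycles alone.

**Theorem 6.1** *If there is no hard pair, every unsafe instance has a cheap refutation in linear mode. If there is no very hard pair, the same holds in branching mode.*

### 6.1 Circuits

A *circuit* is an instance with linearly ordered variables, called *nodes*, and exactly one constraint $R_v(u_1,\dots,u_n,v)$ for each node $v$, where $n\geq0$ and all $u_i<v$. We assume that ports are restricted to the respective domains. Define
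$$S_v=R_v(S_{u_1},\dots,S_{u_n}).$$
This is the set of the tree unfolding at $v$, so $\mathcal P[v]\subseteq S_v$. Let $\mathcal P_{\le v}$ be the initial segment ending at $v$.

The *sort* of $v$ is $(D_v,S_v)$. Order the finitely many sorts $(T,S)$ by $|T|$, then by $|S|$, breaking ties arbitrarily. A sort $\tau$ is *easy* if every statement $v\in S_v$ is cheaply derivable in every circuit whose sorts are all at most $\tau$.

**Lemma 6.2** *Let $k\ge1$, and let all sorts $(T,S)$ with $|T|\le k$ be easy.*

*(a) Unsafe instances with domains of size at most $k$ have cheap refutations.*

*(b) If each variable of $\mathcal P$ other than $x$ can cheaply be derived to lie in a set of size at most $k$, then $x\in\mathcal P[x]$ is cheaply derivable.*

**Proof** (a) Start with $U_x=D_x$. While some constraint, restricted to the current lists, has a projection smaller than the corresponding list, replace that list by the projection.

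The successive versions of the lists form a circuit with at most $(k+1)\|\mathcal P\|$ nodes. The gadget of a version of $U_x$ glues together, at the output, the constraints used so far to shrink $U_x$. Its inputs are the versions used in those steps. Hence the final lists are cheaply derivable. If one is empty, we are done. Otherwise take them as domains and apply Lemma 5.5 and (Sub).

(b) Apply (a), (Case) and (Sub). ❑

It therefore suffices to prove, by induction, that all sorts are easy. Fix $(T,S)$ and assume that all smaller sorts are easy.

A circuit all of whose nodes have sort $(T,S)$ is *$r$-saturated* if the following holds for every node $v$. Whenever $\Phi$ is an $r$-formula over $\mathcal P_{\le v}$ and $y$ is a copy of $v$, restricting all copies of earlier nodes to $S$ leaves a set containing $S$ at $y$.

**Lemma 6.3** *Suppose that, for some constant $r$, every $v\in S$ is cheaply derivable in every $r$-saturated circuit. Then $(T,S)$ is easy.*

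**Proof** Let $\mathcal P$ have sorts at most $(T,S)$. Define sets $S_v^+$ recursively. Consider all $(r+2)$-formulas over $\mathcal P_{\le v}$, with every copy of each $u<v$ restricted to $S_u^+$. Let $S_v^+$ be the intersection of their sets at copies of $v$. Then $S_v^+\subseteq S_v$.

Call $v$ *main* if $(D_v,S_v^+)=(T,S)$. Main nodes keep their constraints. Every other node receives the gluing of boundedly many formulas that attain its intersection, with the copies of earlier nodes as inputs. The new circuit has sets $S_v^+$, and by (Sub) it suffices to work in it.

Form a circuit on the main nodes by restricting each port occupied by another node $u$ to $S_u^+$ and hiding it. This circuit is $r$-saturated, since reinstating these ports turns an $r$-formula into an $(r+2)$-formula over $\mathcal P$. Apply the hypothesis to its initial segments and reinstate the ports. For each main $v$, we obtain a cheap formula $\Phi_v$ that derives $v\in S$ from inputs $u\in S_u^+$, where the $u<v$ are not main.

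Now form a circuit on the other nodes by gluing $\Phi_u$ to every port occupied by a main node $u$. Its sets are contained in the $S_v^+$, so its sorts are smaller than $(T,S)$. Induction and (Sub) give cheap derivations for its nodes. Attaching these to the $\Phi_v$ handles the main nodes. ❑

### 6.2 The Induction Step

**Proof of Theorem 6.1** Let $\mathcal P$ be $r$-saturated, with $r$ chosen below. The case $S=T$ is trivial. If $S=\emptyset$, the first constraint is a refutation. Otherwise $|T|\geq2$, and Lemma 6.2 applies with $k=|T|-1$.

Fix $V$ for which one of the four conditions fails. In branching mode, (G) is understood to include the requirement on $\bar G_V$.

*Step 1: changing the constraints.* In $\mathcal P_{\le v}$, replace the domains of the earlier nodes by $V$. Lemma 6.2(b) gives a cheap derivation of $v\in S$. Restore the domains in it and regard the copies of earlier nodes as inputs. By saturation, the resulting gadget $R_v$ satisfies
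$$R_v(V)=R_v(S)=S.$$
By (Sub), we may replace $\mathcal P$ by the circuit with these constraints.

A *diamond* at $v$ consists of the constraints on two paths from the root in the unfolding of the new circuit at $v$. The paths end in copies of the same node, and these two copies are identified. Diamonds are cheap formulas over the old circuit, with a bound independent of $r$. Choose $r$ large enough to cover both the $R_v$ and the diamonds.

*Step 2: fixing the tight nodes.* Call $v$ *tight* if $R_v(T)\ne T$. Nodes without inputs are tight. For non-tight $v$, let $F_v$ be the unfolding at $v$ cut off at the tight nodes, whose copies become its inputs. Then
$$F_v(T)=T,\qquad F_v(V)=F_v(S)=S.$$

Let $\alpha$ assign values in $S$ to the tight nodes before $v$. Obtain $\mathcal P^{v,\alpha}$ from $\mathcal P_{\le v}$ by deleting the constraints of these nodes and giving them the domains $\{\alpha(u)\}$. We claim that
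$$v\in S\text{ is cheaply derivable in }\mathcal P^{v,\alpha}.\tag{1}$$
It suffices to treat non-tight $v$, since derivations can then be attached to the inputs of a tight node. There are four cases.

*(H) fails.* Then all nodes are tight, since otherwise $R_v$ could serve as $H_V$.

*(K) fails.* Suppose that $F_u(\alpha)=S$ for a non-tight $u\le v$. Choose a minimal set of inputs of $F_u$ whose restriction to $S$ makes the output set differ from $T$. Keep one of them as the input, restrict the rest of this set to $S$, and hide all other inputs. This gadget satisfies (K), with $a$ the value of $\alpha$ at the kept input, a contradiction.

Hence $F_u(\alpha)\subsetneq S$ for all such $u$. Pinning and hiding the ports occupied by tight nodes thus gives a circuit with smaller sorts. Now (1) follows by induction.

*(G) fails.* For non-tight $u\le v$, choose a minimal set $I$ of inputs of $F_u$ whose restriction to $V$ makes the output set differ from $T$. Any two members of $I$ give a gadget satisfying the equations and inclusions in (G): restrict the rest of $I$ to $V$ and hide all other inputs. In linear mode, therefore, $|I|=1$.

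If the two members copy the same node, then also $S\subseteq\bar G_V(S)$. Indeed, $\bar G_V$ is a diamond whose side branches have sets containing $S$, so saturation applies. In branching mode, therefore, $|I|\le\|\mathcal P\|$.

In either mode, the constraints on the paths from the root to $I$ form a cheap formula. The omitted branches have set $T$. So this formula derives in $\mathcal P^{v,\alpha}$ that $u$ lies in a proper subset of $T$. Lemma 6.2(b) yields (1).

*(N) fails.* Let $\Gamma$ have relation $S$ and a weak relation containing $T$. Fix $b\in T\setminus S$. Build an instance with variables $(u,L)$ of domain $L$, starting from $(v,\{b\})$:

- If $u$ is not tight and has inputs $u_1,\dots,u_n$, add the constraint $R_u((u_1,L_1),\dots,(u_n,L_n),(u,L))$. Here $L_i$ is the projection to input $i$ of the tuples of $R_u$ with output in $L$.
- If $u$ is tight, add the constraint $\Gamma((u,L))$.

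There are $O(\|\mathcal P\|)$ variables, and their domains are arc consistent. The instance is unsafe, because $F_v$ with $\Gamma$ at its inputs and its output pinned to $b$ maps to it. Lemma 5.5 gives a cheap refutation.

We transfer this refutation to $\mathcal P^{v,\alpha}$ with $D_v=\{b\}$. There, each domain $L$ is derived by a chain starting at $v$. The constraints $\Gamma$ can be dropped, since tight nodes have domains inside $S$. Now (Sub) and (Case) give (1).

*Step 3: releasing the tight nodes.* Fix $v$. Let $\mathcal P'$ have the variable $v$, with domain $T$, and the tight nodes $u<v$, with domains $R_u(T)\subsetneq T$. For each of its variables $u$ and each $\alpha$, add as a constraint the derivation (1) for $u$ and $\alpha$, with domains restored. Its ports are the copy at which $u\in S$ is derived and all copies of earlier tight nodes. Although there may be exponentially many constraints, $\|\mathcal P'\|$ is polynomial in $\|\mathcal P\|$.

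Every safe pinning of all variables of $\mathcal P'$ takes its values in $S$. This follows by induction on $u$, using the constraint whose $\alpha$ agrees with the pinning before $u$. Thus $\mathcal P'[v]\subseteq S$. Lemma 6.2(b) and (Sub) give a cheap derivation of $v\in S$ in $\mathcal P$. By Lemma 6.3, $(T,S)$ is easy. ❑

### 6.3 Rewritings

**Corollary 6.4** *If there is no hard pair, $Q$ is definable in linear Datalog. If there is no very hard pair, $Q$ is definable in Datalog with polynomial-size proof trees. In every case, $Q$ is definable in Datalog.*

**Proof** View $\mathcal A\in Q$ as an instance with unrestricted domains whose constraints are its assertions. A cheap refutation is a witness of polynomial size. Identification adds at most one element to the bags of a tree decomposition, and the gluing operations add none. For path decompositions, identification adds one element, a chain adds two, and a star at most doubles the bags. Hence the witness has bounded treewidth, and bounded pathwidth in linear mode.

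Introduce a predicate for each MSO type of structures with boundedly many distinguished elements. It states that a structure of this type maps to the data at the given tuple. The rules introduce an element, add an assertion, forget an element, or join two structures. The goal holds for the types in $Q$. By (Q1) the program is sound. A decomposition of a witness gives a proof tree of polynomial size. Only joins are non-linear, and path decompositions do not need them.

The last claim follows in the same way from (Q3). ❑

## 7. Query Answering: LogCFL- and P-hardness

**Theorem 7.1** *If there is a hard pair, $Q$ is* LogCFL-*hard and not definable in linear Datalog. If there is a very hard pair, $Q$ is* P-*hard.*

Fix a hard pair $(T,S)$ and the value $a$ from (K). Two obstacles must be overcome. Information can flow backwards through a gadget, and cycles formed by sharing wires can make a structure unsafe.

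### 7.1 Gates

Call a definable $X$ with $a\in X\subseteq T$ *live* if some one-input gadget $E$ satisfies
$$E(X)=T,\qquad S\subseteq E(a)\subseteq E(X\cap S)\ne T.$$
By (K), $T$ is live. Fix a minimal live $X$ and its gadget $E$, with the input restricted to $X$. Put $S'=X\cap S$, so that $S'\ne X$.

**Lemma 7.2** *Let $L_1,\dots,L_n$ be definable, with $a\in L_i\subseteq X$. Put $L_i^\circ=X$ if $L_i=X$, and $L_i^\circ=L_i\cap S$ otherwise.*

*(a) If $S\subseteq R(a)$ and $R(L_1,\dots,L_n)=T$, then $R(L_1^\circ,\dots,L_n^\circ)=T$.*

*(b) For each definable $Z$ with $a\in Z\subsetneq X$, we have $E(Z)\neq T$. The gadget $H'_Z=H_{E(Z)}\circ E$ satisfies $H'_Z(X)=T$ and $H'_Z(Z)=H'_Z(a)=S$.*

*(c) If $a\in R(a)$ and $R(L_1,\dots,L_n)=X$, then $R(L_1^\circ,\dots,L_n^\circ)=X$.*

**Proof** (a) Make the replacements one at a time. If replacing $L_i\ne X$ changed the output set, then restricting and hiding the other inputs would show that $L_i$ is live.

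(b) If $E(Z)=T$, then $E(S')=T$ by (a), a contradiction. The rest follows from (H).

(c) Apply (a) to $E\circ R$, and then use (b). ❑

A gadget is *full* if its relation contains $(a,\dots,a)$ and every projection equals $X$. Tree-like gluing preserves fullness. A *gate for $Z$*, where $Z$ is definable and $S'\subseteq Z\subsetneq X$, is a full gadget $C$ with at least two inputs such that

**(g1)** $C(Z)\subseteq Z$;

**(g2)** for each input, pinning all other inputs to $a$ and hiding them leaves a full gadget.

A gate is *foldable* if, after all its inputs are identified, its relation contains $(a,a)$. Compositions of gates for $Z$ are gates for $Z$, and composition preserves foldability.

**Lemma 7.3** *There is a gate, which is foldable if $(T,S)$ is very hard.*

**Proof** For later use, we build in an optional gadget $W$ with ports restricted to $X$, $a\in W(a)$, $W(S')\subseteq S'$ and $W(X)=X$. Put $G=G_{E(S')}\circ E$. Then $G(S',X)=G(X,S')=T$ and $S\subseteq G(a)\subseteq G(S')\ne T$. Let
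$$J=H_{G(S')}\circ G\circ H'_{S'}\circ W,$$
with the output restricted to $X$. We have $J(X)=X$ and $J(a)=J(S')=S'$.

Compose $p$ copies of $J$, where $p$ exceeds the number of definable sets. Call two inputs *twins* if the paths to them from the output differ only in choices between the two inputs of $G$. Take a minimal set of twin classes whose restriction to $S'$ makes the output set differ from $X$. Keep one of these classes as the inputs, restrict the other chosen classes to $S'$, and hide all inputs not kept.

By Lemma 5.3, the result can be written as $J_1\circ\dots\circ J_p$. Each $J_i$ is $J$ with all but two twin inputs restricted to sets containing $a$ and hidden, and these restrictions agree on twins. The composite sends $X$ to $X$, and $S'$ to a proper subset of $X$.

Consider a *level*: either the outputs of all copies of one $J_i$, or the inputs of those copies of $G$ in them that lie above the kept inputs. All points of the level receive the same set from below. Call it $X_0$ when the kept inputs range over $X$, and $Z_0$ when they range over $S'$. We have $S'\subseteq Z_0$, since $J(a)=S'$ and $H'_{S'}(a)=S$.

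If $X_0\ne X$, then Lemma 7.2(c), applied to the part above the level, produces output $X$ already from $X_0\cap S\subseteq Z_0$. This is impossible. So $X_0=X$, and consequently $Z_0\ne X$.

It follows that $J_i(X,X)=X$. Also $J_i(a,X)=J_i(X,a)=X$: the relevant copy of $G$ receives at least $S'$ on one side and $X$ on the other, and so still outputs $T$.

The sets $Z_0$ at the outputs of some $J_i$ and $J_j$, $i<j$, coincide. Call this set $Z$, and put $C=J_i\circ\dots\circ J_{j-1}$. Then (g1) holds. One input ranging over $X$, with the others pinned to $a$, gives output set $X$. If the projection to that input were some $L\ne X$, then Lemma 7.2(c) would produce $X$ from $L\cap S\subseteq Z$, contrary to (g1). So (g2) holds, and $C$ is full.

Finally, $J_i$ with its inputs identified maps to the tree-like gluing in which the two identical sides are merged and $G_{E(S')}$ becomes $\bar G_{E(S')}$. For a very hard pair, the relation of this gluing contains $(a,a)$. The gate $C$ with its inputs identified maps to a chain of such gadgets, and so is foldable. ❑

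The next lemma removes the backward flow. The list $Y$ will represent true, and $X$ false.

**Lemma 7.4** *There are a gate $C$ for some $Z$, a set $Y$ with $a\in Y\subseteq Z$, and a partition of the inputs into nonempty left and right parts with the following property. Assigning lists $L_1,L_2,L_3\in\{X,Y\}$ to the left inputs, the right inputs and the output is arc consistent, unless $(L_1,L_2,L_3)=(Y,Y,X)$. For a very hard pair, $C$ is foldable.*

**Proof** The sets $R(S')$ with $R$ full are closed under intersection, by gluing outputs. Let $Y=R(S')$ be the least one. Then $a\in Y\subseteq Z$ whenever there is a gate for $Z$. Moreover,
$$\text{the relation of a full gadget, restricted to }Y,\text{ has all projections equal to }Y.\tag{2}$$
To see this, glue a copy of $R$ to every port and take any one of these ports as the output. The result is full, so minimality of $Y$ applies.

Let $C_0$ be a gate from Lemma 7.3, and restrict its output to $Y$.

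*Case 1: all input projections are still $X$.* Take $C=C_0\circ C_0$, and let the left inputs be those of the first lower copy. Suppose a lower copy has input list $X$. Each value at each of its inputs extends to a tuple of that copy with output in $Y$. By (2), this tuple extends to all of $C$ with values in $Y$. Values in lists $Y$ are supported by (2). If $L_3=X$, some input has list $X$, and (g2) supports the output values.

*Case 2: some input has projection $Z'\ne X$.* Let $B$ be $C_0$ read backwards: its input is the old output, its output is that input, and the other ports are hidden. Then $B(Y)=Z'$ and $B(X)=X$. By (g2) for another input, the relation of $B$ contains $(x,a)$ for every $x\in X$.

Repeat the construction of Lemma 7.3 with $W=H'_{Z'}\circ B\circ R$, its output restricted to $X$, and let $C$ be the new gate. Each input of $C$ enters through its own copy of $B\circ R$. By (g2), any input value in $X$ extends as far as the input of this copy of $B$. We can then give $B$ the output $a$, and give $a$ to all other ports of $C$, since all hidden inputs allow $a$. This supports the input values in $X$. The remaining values are supported by (2) and (g2), as before. ❑

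### 7.2 Cycles Are Harmless

**Lemma 7.5** *Let $\Psi$ be an instance in which pinning all variables to $a$ is safe. If $\Psi$ has arc consistent lists with $U_z=X$, then $X\subseteq\Psi[z]$.*

**Proof** Suppose not. Then $a\in\Psi[z]\cap X\subsetneq X$. We construct a gadget forbidden by (N).

Take a gate $C$ for some $Z$ with at least $2|T|$ inputs, and reserve two inputs of $E\circ C$ for each $t\in T$. By (g2), for each input $i$ reserved for $t$ there is a tuple with output $t$, some value $x_i$ at $i$, and $a$ at all other inputs. Let $L_i$ be the least definable set containing $a$ and $x_i$.

If $L_i=X$, glue a copy of $\Psi$ to input $i$ at $z$. Otherwise restrict this input to $L_i$ and hide it. Pin the unreserved inputs to $a$ and hide them. Call the resulting instance $\Lambda$, and let $V$ be its set at the output.

Every input receives a proper subset of $X$ containing $a$. Hence $S\subseteq V$. Also $V\ne T$, by Lemma 7.2(a) and because $E(C(S'))\subseteq E(Z)\ne T$.

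For $t\in T$, give the output the list $\{t\}$. Use the assumed lists in the copies of $\Psi$ reserved for $t$, and $\{a\}$ throughout all other copies. These lists are arc consistent. Indeed, consider an input $i$ that is reserved for $t$ and carries $\Psi$. The projection to it is definable and contains $x_i$. It also contains $a$, thanks to the other input reserved for $t$. So it equals $X$.

Thus $H_V\circ\Lambda$ has relation $S$. Since $H_V(T)=T$, it has arc consistent lists with output list $\{t\}$ for every $t\in T$. By Lemma 5.4 its weak relation contains $T$, contrary to (N). ❑

### 7.3 The Reductions

**Proof of Theorem 7.1** Take $C,Y,Z$ from Lemma 7.4, with inputs $1,\dots,m$, and choose $b\in X\setminus Z$. Suppose we are given a Horn system and a depth $d$. A *position* is a word $\pi$ over $\{1,\dots,m\}$ of length at most $d$.

The instance $\Psi$ has a variable $(g,\pi)$ for each atom and position. Its domain is $Z$ if $g$ is a fact, and $X$ otherwise. For each rule $g\leftarrow g_1,g_2$ and each $\pi$ with $|\pi|<d$, add a constraint $C$ with output $(g,\pi)$. Its input $i$ is $(g_1,\pi i)$ if $i$ is left, and $(g_2,\pi i)$ if $i$ is right. Let $z=(\mathit{goal},\varepsilon)$.

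If the goal is derivable within depth $d$, then $\Psi[z]\subseteq Z$ by (g1).

Otherwise, give $(g,\pi)$ the list $Y$ if $g$ is derivable within depth $d-|\pi|$, and $X$ if not. These lists are arc consistent by Lemma 7.4. Forgetting the atoms maps $\Psi$, with all variables pinned to $a$, to a tree-like gluing of pinned copies of $C$, which is safe. By Lemma 7.5, $\Psi[z]=X$.

So $\Psi$ with $z$ pinned to $b$ is in $Q$ iff the goal is derivable within depth $d$. For logarithmic $d$ there are polynomially many positions, which proves LogCFL-hardness.

If $C$ is foldable, identify all positions of equal length. Forgetting the atoms now gives a chain of folded gates, which is again safe when pinned to $a$. The same argument then works for polynomial $d$ and proves P-hardness.

It remains to exclude linear Datalog, which would provide witnesses having path decompositions with bags of some fixed size $p$. We use a standard fact about searching trees. In a sufficiently deep binary tree, for all node sets $W_1,\dots,W_n$ of size at most $p$, there are leaves $\lambda_i\notin W_i$ such that the path from $\lambda_i$ to $\lambda_{i+1}$ avoids $W_i\cap W_{i+1}$. (For the induction, take three disjoint subtrees that work for $p-1$. Between consecutive moments at which one of them contains all $p$ nodes, stay in a subtree occupied at neither moment.)

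Let $\mathcal B$ be the tree of copies of $C$ of depth $d$, with leaves restricted to $Z$ and root pinned to $b$. Then $\mathcal B\in Q$. Locate each position, its restrictions, and the gate with that output at the node of the binary tree given by its left/right choices.

Let $\Psi$, with $z$ pinned to $b$, encode the system with fact $t$, goal $f$, and rules $t\leftarrow t,t$; $f\leftarrow f,t$; $f\leftarrow t,f$. This structure is safe. For a leaf $\lambda$, send $\pi$ to $(f,\pi)$ if it is located on the branch to $\lambda$, and to $(t,\pi)$ otherwise. This extends to a homomorphism $h_\lambda$ from $\mathcal B$, without the restrictions located at $\lambda$, to $\Psi$. The image of an element depends only on the direction of $\lambda$ from its location.

Suppose a witness for $\mathcal B$ has bags of size at most $p$. Let $W_i$ consist of the locations of the images of its $i$th bag, and map that bag onwards by $h_{\lambda_i}$. These maps agree on shared elements. So the witness maps to a safe structure, a contradiction. ❑

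## 8. The Classification

**Theorem 8.1** *Every almost acyclic class has one of the properties 1–3 of Theorem 3.1. A property that holds can be computed from the MSO sentence and $\ell$.*

**Proof** For each $Q_j$ from Lemma 5.2, Corollary 6.4 and Theorem 7.1 give:

| Pairs of definable sets | Property |
|---|---|
| none is hard | 1 |
| some are hard, none is very hard | 2 |
| some are very hard | 3 |

The class $Q$ inherits the largest number that occurs. Indeed, both kinds of Boolean rewriting are closed under conjunction, and $\mathcal A\mapsto\mathcal A+\mathcal B_j$ reduces $Q_j$ to $Q$. Also, witnesses of bounded pathwidth for $Q$ would give such witnesses for $Q_j$, as in Lemma 5.2.

For effectiveness, we show that only gadgets of bounded treewidth matter. Suppose a gadget is unsafe when certain structures are glued to its ports. Take the part of a witness that maps into the gadget, and identify the preimages of each port. For the unboundedly many inputs of $H_V$, instead contract each connected part mapped into an input's restriction, and make the resulting point an input. By (Q3), the new gadget has computably bounded treewidth. It maps to the old one and is unsafe in the same context.

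Gluing such gadgets along their boundedly many ports preserves finitely many unsafety requirements at once; $H_V$ is glued only at its output. All other requirements pass to homomorphic preimages. These are safety, safety after identifying inputs, and membership in a weak relation. So every equivalence class from Lemma 5.2 and Section 5.2 has a representative of bounded treewidth, and so does every kind of gadget in (H), (G), (K) and (N) that exists at all.

All the requirements are MSO-expressible, with the inputs of $H_V$ marked by a unary predicate. For (N), view the gadget as the instance of its single assertions. A value $t$ is in its weak relation iff this instance has arc consistent lists with $\{t\}$ at the port. One direction is Lemma 5.4. For the other, give each element the intersection of the sets of all pinned trees rooted at a preimage of it.

MSO satisfiability on structures of bounded treewidth is decidable (see Courcelle & Engelfriet, 2012). We can therefore find representatives of all MSO types realized there, compute the $\mathcal B_j$, the values and the definable sets, and test each pair. ❑

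**Proof of Theorem 3.1** By Lemma 5.1 and Theorem 8.1, only the last sentence remains. For a UCQ without transitivity, the witnesses of Lemma 5.1 have bounded size apart from pendant trees. So in each $Q_j$ the spines can be taken to have fewer than $s$ edges, for a constant $s\ge1$.

Suppose there is a hard pair, and take $C$ from Lemma 7.4. Let $B$ be $C$ with all inputs but one pinned to $a$ and hidden. Then $B$ is full and $B(Z)\subseteq Z$. Attach a chain of $s$ copies of $B$ to each input of $C$. By (2), the new gate still has the arc consistency property of Lemma 7.4.

We show that it is foldable. Identify its inputs, view it as an instance made of $C$ and the copies of $B$, and give all variables the domain $\{a\}$. These domains are arc consistent. A spine mapped to this instance lies within a connected set of at most $s$ constraints. They are glued in a tree-like pattern, since each cycle passes through more than $s$ constraints. Hence they are safe, and they remain safe with the pendant trees of the knot attached, by Lemma 5.4. So the instance has no witness and is safe.

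The reduction of Section 7.3 now gives P-hardness. ❑

**Remark 8.2** The complexity trichotomy also holds with answer variables. Fix the equalities and assertions among the individuals of the candidate answer, for which there are finitely many choices. Delete these individuals and record their edges to other individuals by fresh concept names. Each choice gives an almost acyclic class: for (Q3), do the same with their preimages in a witness. Query answering is logspace-equivalent to the disjoint union of these finitely many problems.

## 9. Conclusion

Every Horn-$\mathcal{SHI}$ ontology with a path query gives a problem that is linear-Datalog-rewritable, LogCFL-complete or P-complete. Unless NLogSpace = LogCFL, linear Datalog therefore captures exactly those OMQs that are in NLogSpace. Unless NC = P, polynomial-size proof trees capture exactly those that are in NC.

Three matters are not settled here. We have not subdivided the first case into AC⁰, LogSpace and NLogSpace. We have not determined the complexity of the classification problem. Finally, functionality constraints and number restrictions under the unique name assumption violate (Q1), so $DL\text{-}Lite_{horn}^{\mathcal{HF}}$ and full Horn-$\mathcal{SHIQ}$ lie outside the theorem.
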